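\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}

\title{Proof of Mahler's conjecture\\ on compound convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{classic}{Theorem}
\renewcommand{\theclassic}{\Alph{classic}}
\newtheorem*{conjecture}{Conjecture}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spanned}{span}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\bK}{\mathbf{K}}
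\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\maketitle

\begin{abstract}
  We prove the lower bound conjectured by Mahler in 1955 for the volume of the compound of several different convex bodies. Our constant is optimal up to a dilation of the compound by the factor $2$. We also obtain a sharp inequality for the volume of the polar of the compound, and a sharp transference theorem for the successive minima of the compound.
\end{abstract}


\section{Introduction}

In 1955 Mahler \cite{mahler} introduced compound convex bodies, which extend the transference principle from dual lattices to arbitrary exterior powers. They later became an essential part of Schmidt's proof of the Subspace Theorem (see \cite{schmidt} and the survey \cite{evertse}). Our subject is a conjecture made in the same paper. It is not to be confused with Mahler's conjecture on the volume product.

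Let $n$ and $p$ be integers, $2\leq p\leq n-1$, and set
\[ N=\binom np,\qquad P=\binom{n-1}{p-1},\qquad\text{so that}\quad nP=pN. \]
Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. We identify $\wedge^p\R^n$ with $\R^N$ by taking as an orthonormal basis the products $e_J=e_{j_1}\wedge\ldots\wedge e_{j_p}$, where $J=\{j_1<\ldots<j_p\}$. By a \emph{body} we always mean a compact convex set with nonempty interior, symmetric about the origin. The \emph{compound} of bodies $K_1,\ldots,K_p\subset\R^n$ is the body
\[ [K_1,\ldots,K_p]=\conv\big\{\,x_1\wedge\ldots\wedge x_p\ \big|\ x_i\in K_i\,\big\}\subset\R^N. \]
For a lattice $\La\subset\R^n$ we denote by $\La^{(p)}$ the lattice generated by the exterior products of $p$ points of $\La$. As usual, the $k$-th successive minimum $\mu_k(K,\La)$ is the least $\mu$ for which $\mu K$ contains $k$ linearly independent points of $\La$.

The classical results concern the case when all the bodies coincide. In them $c_1,c_2,c_3$ are positive constants depending only on $n$ and $p$.

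\begin{classic}[K.\,Mahler, 1955] \label{t:mahler_volume}
  For every body $K\subset\R^n$
  \[ c_1(\vol K)^P\leq\vol[K,\ldots,K]\leq c_2(\vol K)^P. \]
\end{classic}

\begin{classic}[K.\,Mahler, 1955] \label{t:mahler_minima}
  Let $\nu_1\leq\ldots\leq\nu_N$ be the products $\prod_{j\in J}\mu_j(K,\La)$ taken over the $p$-element sets $J\subset\{1,\ldots,n\}$. Then
  \[ c_3\nu_k\leq\mu_k\big([K,\ldots,K],\La^{(p)}\big)\leq\nu_k,\qquad k=1,\ldots,N. \]
\end{classic}

For different bodies Mahler showed that the analogue of the upper bound in Theorem \ref{t:mahler_volume} is false. He expected the lower bound to survive.

\begin{conjecture}[K.\,Mahler, 1955]
  There is a constant $c=c(n,p)>0$ such that for all bodies $K_1,\ldots,K_p\subset\R^n$
  \[ \vol[K_1,\ldots,K_p]\geq c\prod_{i=1}^p(\vol K_i)^{P/p}. \]
\end{conjecture}

Mahler proved this when there are at most two distinct bodies among $K_1,\ldots,K_p$. We know of no later progress. The number two is natural here. By John's theorem the bodies may be replaced with ellipsoids, and two ellipsoids can be brought to common principal axes, whereas three in general cannot.

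We prove the conjecture for all $n$ and $p$, in two ways. The first proof gives a nearly optimal constant, which is an improvement even in the setting of Theorem \ref{t:mahler_volume}. The second one extends the upper bound of Theorem \ref{t:mahler_minima} to different bodies. It also shows that the compound gains a power of the distance between the bodies, and gives the best exponent.


\section{Volume and successive minima of a compound} \label{sec:results}

We write $\bK=(K_1,\ldots,K_p)$ for a tuple of bodies in $\R^n$ and $[\bK]$ for its compound. Let $B$ be the Euclidean unit ball in $\R^n$, and let $\kappa_d$ be the volume of the unit ball in $\R^d$. Set
\[ \cM=[B,\ldots,B],\qquad Q(\bK)=\prod_{i=1}^p\Big(\frac{\vol K_i}{\kappa_n}\Big)^{P/p}. \]
The body $\cM$ is the convex hull of the decomposable $p$-vectors of length $1$. The polar of a body $K$ is denoted by $K^\circ$. Thus, $[\bK]^\circ$ consists of the alternating $p$-forms which are bounded by $1$ on $K_1\times\ldots\times K_p$.

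An operator $A\in\mathrm{GL}_n(\R)$ acts on $\R^N$ with determinant $(\det A)^P$. Replacing one body $K_i$ with $tK_i$ multiplies both $\vol[\bK]$ and $Q(\bK)$ by $t^N$. Hence the quantities
\begin{equation} \label{eq:invariants}
  \vol[\bK]\big/Q(\bK)\qquad\text{and}\qquad Q(\bK)\vol[\bK]^\circ
\end{equation}
do not change if we apply one operator to all the bodies, or dilate the bodies separately.

\begin{definition}
  A tuple $\bK$ is called \emph{elliptic} if all its bodies are dilates of one ellipsoid.
\end{definition}

For elliptic tuples the quantities \eqref{eq:invariants} equal $\vol\cM$ and $\vol\cM^\circ$. Our first result settles the conjecture.

\begin{theorem} \label{t:conjecture}
  For every tuple $\bK$ we have
  \begin{equation} \label{eq:conjecture}
    \vol[\bK]\geq2^{-N}Q(\bK)\vol\cM
    \qquad\text{and}\qquad
    \vol[\bK]\geq\frac{(\pi/2)^N}{N!}\,Q(\bK).
  \end{equation}
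\end{theorem}

The factor $2^{-N}$ cannot be replaced with a number greater than $1$, so the first inequality is optimal up to a dilation of $[\bK]$ by $2$. For comparison, when all the bodies coincide, John's theorem gives the factor $n^{-pN/2}$.

We shall deduce Theorem \ref{t:conjecture} from the following sharp inequality.

\begin{theorem} \label{t:polar}
  For every tuple $\bK$ we have
  \begin{equation} \label{eq:polar}
    Q(\bK)\vol[\bK]^\circ\leq\vol\cM^\circ,
  \end{equation}
  with equality if and only if $\bK$ is elliptic.
\end{theorem}

For $p=1$ inequality \eqref{eq:polar} would be the Blaschke--Santal\'o inequality. For $p=n-1$ it is a limiting case of the Busemann-type inequalities for the moments of a random determinant (see \cite{paouris_pivovarov}).

We do not know whether the factor $2^{-N}$ in \eqref{eq:conjecture} can be removed altogether. It can be removed near the ellipsoids.

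\begin{theorem} \label{t:local}
  There is an $\e_0=\e_0(n,p)>0$ such that every non-elliptic tuple $\bK$ with
  \begin{equation} \label{eq:near_ball}
    (1-\e_0)B\subset K_i\subset(1+\e_0)B,\qquad i=1,\ldots,p,
  \end{equation}
  satisfies $\vol[\bK]>Q(\bK)\vol\cM$.
\end{theorem}

Let us turn to lattices. For a $p$-element set $J\subset\{1,\ldots,n\}$ put
\begin{equation} \label{eq:nu_J}
  \nu(J)=\min_\sigma\prod_{i=1}^p\mu_{\sigma(i)}(K_i,\La),
\end{equation}
where $\sigma$ runs over the bijections $\{1,\ldots,p\}\to J$. Let $\nu_1\leq\ldots\leq\nu_N$ be these numbers in increasing order. For equal bodies they are the numbers of Theorem \ref{t:mahler_minima}.

\begin{theorem} \label{t:minima}
  For every tuple $\bK$ and every lattice $\La\subset\R^n$ we have
  \begin{equation} \label{eq:minima}
    \mu_k\big([\bK],\La^{(p)}\big)\leq\nu_k,\qquad k=1,\ldots,N.
  \end{equation}
  Whatever values of the minima $\mu_j(K_i,\La)$ are prescribed, there is a tuple with these minima for which all the inequalities \eqref{eq:minima} are equalities.
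\end{theorem}

\begin{definition}
  For bodies $K$ and $L$ let $\delta(K,L)$ be the least ratio $b/a$ such that $aK\subset L\subset bK$, $a>0$. The \emph{spread} of a tuple is $\delta(\bK)=\max_{i,j}\delta(K_i,K_j)$.
\end{definition}

Since $\delta(\bK)\geq1$, the next statement is another strengthening of the conjecture.

\begin{theorem} \label{t:spread}
  For every tuple $\bK$ we have
  \begin{equation} \label{eq:spread}
    \vol[\bK]\geq\frac{2^{N-nP}}{N!}\bigg(\frac{\delta(\bK)}{n^2}\prod_{i=1}^p\vol K_i\bigg)^{P/p}.
  \end{equation}
  The exponent $P/p$ of $\delta(\bK)$ cannot be increased, even at the cost of a constant depending on $n$ and $p$.
\end{theorem}

\begin{remark}
  After dilating the bodies we may assume that $K_1\subset K_i\subset\delta(\bK)K_1$. Then Theorem \ref{t:mahler_volume} gives $\vol[\bK]\leq c_2\kappa_n^P\delta(\bK)^{(p-1)N}Q(\bK)$. So, the ratio $\vol[\bK]/Q(\bK)$ is bounded on a family of tuples if and only if the spread is.
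\end{remark}

Let us derive Theorem \ref{t:conjecture} from Theorem \ref{t:polar}. Every body $K\subset\R^N$ satisfies
\begin{equation} \label{eq:volume_product}
  \frac{\pi^N}{N!}\leq\vol K\cdot\vol K^\circ\leq\kappa_N^2.
\end{equation}
The lower bound is due to Kuperberg \cite{kuperberg}, and the upper one is the Blaschke--Santal\'o inequality (see \cite{schneider}). The lower bound and \eqref{eq:polar} give
\begin{equation} \label{eq:via_polar}
  \vol[\bK]\geq\frac{\pi^N}{N!\vol\cM^\circ}\,Q(\bK).
\end{equation}
The body $\cM$ contains all the $e_J$, so $\cM^\circ\subset[-1,1]^N$. This proves the second inequality in \eqref{eq:conjecture}. To get the first one, note that by the duplication formula
\[ N!=2^N\pi^{-1/2}\,\Gamma\Big(\frac{N+1}2\Big)\Gamma\Big(\frac N2+1\Big)\leq2^N\Gamma\Big(\frac N2+1\Big)^2. \]
Hence $\pi^N/N!\geq2^{-N}\kappa_N^2\geq2^{-N}\vol\cM\cdot\vol\cM^\circ$, and it remains to substitute this into \eqref{eq:via_polar}.

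\begin{remark}
  The recent preprint \cite{openai} replaces $\pi^N$ in \eqref{eq:volume_product} with the optimal $4^N$. This multiplies the right-hand sides of \eqref{eq:conjecture} by $(4/\pi)^N$. We do not rely on that result.
\end{remark}

Theorems \ref{t:polar} and \ref{t:local} are proved in Sections \ref{sec:sections}--\ref{sec:polar_proof}. Theorems \ref{t:minima} and \ref{t:spread} are proved independently of them in Sections \ref{sec:minima_proof} and \ref{sec:spread_proof}.


\section{Main tool: sections of the polar compound} \label{sec:sections}

We shall symmetrize all the bodies in one direction and compare parallel sections of the polar compounds. For $p=1$ this is the proof of the Blaschke--Santal\'o inequality found by Ball \cite{ball} and by Meyer and Pajor \cite{meyer_pajor}. Related arguments with a continuous parameter appear in \cite{campi_gronchi} and \cite{milman_yehudayoff}.

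Fix a unit vector $v\in\R^n$. Let $H$ be its orthogonal complement and let $R$ be the reflection in $H$. For a body $K$ denote by $K|H$ its orthogonal projection to $H$, and write the chord of $K$ over a point $y\in K|H$ as
\[ \big\{\,y+sv\ \big|\ |s-a(y)|\leq\ell(y)\,\big\}. \]

\begin{definition}
  For $-1\leq t\leq1$ we set
  \[ K^t=\big\{\,y+(s+ta(y))v\ \big|\ y\in K|H,\ |s|\leq\ell(y)\,\big\},\qquad\bK^t=(K_1^t,\ldots,K_p^t). \]
\end{definition}

We have $K^1=K$ and $K^{-1}=RK$, while $K^0$ is the Steiner symmetral of $K$. The functions $\ell+a$ and $\ell-a$ are concave and upper semicontinuous, so their convex combinations $\ell\pm ta$ are too. Besides, $\ell$ is even, and $a$ is odd and bounded. Therefore, $K^t$ is a body of the same volume as $K$, and it depends continuously on $t$ in the Hausdorff metric.

\begin{lemma} \label{l:symmetrization}
  For $-1\leq t\leq1$ we have $\vol[\bK^t]^\circ\geq\vol[\bK]^\circ$.
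\end{lemma}

\begin{proof}
  Consider the orthogonal decomposition
  \[ \wedge^p\R^n=U\oplus W,\qquad U=\wedge^pH,\qquad W=v\wedge\big(\wedge^{p-1}H\big). \]
  Let $a_i$, $\ell_i$ be the functions corresponding to $K_i$. Take $y_i\in K_i|H$, $|s_i|\leq\ell_i(y_i)$, and set $x_i(t)=y_i+(s_i+ta_i(y_i))v$. Since $v\wedge v=0$, the product of these vectors is affine in $t$:
  \[ x_1(t)\wedge\ldots\wedge x_p(t)=Y+Z_0+tZ_1,\qquad Y\in U,\quad Z_0,Z_1\in W. \]
  So, for $u\in U$ and $w\in W$ the support function $h_t$ of $[\bK^t]$ is
  \[ h_t(u+w)=\sup\big(\langle u,Y\rangle+\langle w,Z_0\rangle+t\langle w,Z_1\rangle\big), \]
  where the supremum is over all $y_i$ and $s_i$. For fixed $w$ this is a convex function of the pair $(u,t)$. Hence the sections
  \[ S_t(w)=\big\{\,u\in U\ \big|\ u+w\in[\bK^t]^\circ\,\big\}=\big\{\,u\in U\ \big|\ h_t(u+w)\leq1\,\big\} \]
  satisfy
  \begin{equation} \label{eq:sections}
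    S_t(w)\supset\frac{1+t}2\,S_1(w)+\frac{1-t}2\,S_{-1}(w).
  \end{equation}

  The reflection $R$ acts as the identity on $U$ and as minus the identity on $W$. As $h_1$ is even, we get
  \[ h_{-1}(u+w)=h_1(u-w)=h_1(-u+w), \]
  that is, $S_{-1}(w)=-S_1(w)$. If $S_1(w)$ is nonempty, the Brunn--Minkowski inequality in $U$ and \eqref{eq:sections} give $\vol S_t(w)\geq\vol S_1(w)$. If it is empty, the same is trivially true. Integration over $w\in W$ completes the proof.
\end{proof}


\section{Nearly round bodies. Proof of Theorem \ref{t:local}} \label{sec:local}

The results of this section give both Theorem \ref{t:local} and the case of equality in Theorem \ref{t:polar}. The letter $C$ denotes positive constants which depend only on $n$ and $p$ and may change from line to line.

Let $(x_1,\ldots,x_p)$ be a uniformly distributed orthonormal frame in $\R^n$, and let $L$ be the subspace it spans. We write $\E$ for expectation and $\|\cdot\|$ for the $L^2$-norm. For functions on the unit sphere $S^{n-1}$ both refer to the uniform probability measure. Given even continuous functions $f_1,\ldots,f_p$ on $S^{n-1}$, set
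\[ \Phi=f_1(x_1)+\ldots+f_p(x_p). \]
Denote by $m=m(L)$ the maximum of $\Phi$ over the orthonormal frames of $L$, and by $\overline\Phi=\overline\Phi(L)$ its mean value over these frames. For a tuple $\bK$ we always take
\[ f_i(x)=\ln\max\{\,r>0\mid rx\in K_i\,\}. \]

\begin{lemma} \label{l:averaging}
  For every tuple $\bK$ we have
  \[ \frac{\vol[\bK]^\circ}{\vol\cM^\circ}\leq\E e^{-Nm}\qquad\text{and}\qquad\frac{\vol\cM}{\vol[\bK]}\leq\E e^{-Nm}. \]
\end{lemma}

\begin{proof}
  For a decomposable $p$-vector $\xi$ of length $1$ let $m(\xi)$ be the value of $m$ at the corresponding subspace. The product of any orthonormal frame of this subspace is $\pm\xi$, so
  \begin{equation} \label{eq:point_of_compound}
    e^{m(\xi)}\xi\in[\bK].
  \end{equation}
  Let $g$ be a uniformly distributed element of $\mathrm O(n)$. It acts orthogonally on $\R^N$, and $m(g\xi)$ has the same distribution as $m$.

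  For a body $K\subset\R^N$ with support function $h_K$ and gauge $\|\cdot\|_K$, the ratios $\vol K^\circ/\kappa_N$ and $\vol K/\kappa_N$ are the mean values of $h_K(\omega)^{-N}$ and $\|\omega\|_K^{-N}$ over $\omega\in S^{N-1}$. These means do not change if $\omega$ is replaced with $g\omega$. So, we may fix $\omega$ and average over $g$ first.

  Choose a unit decomposable $\xi$ with $\langle\omega,\xi\rangle=h_\cM(\omega)$. By \eqref{eq:point_of_compound} we have $h_{[\bK]}(g\omega)\geq e^{m(g\xi)}h_\cM(\omega)$, whence
  \[ \E\,h_{[\bK]}(g\omega)^{-N}\leq h_\cM(\omega)^{-N}\,\E e^{-Nm}. \]
  This gives the first inequality.

  Next, write $\omega=\|\omega\|_\cM\sum_jt_j\xi_j$ with unit decomposable $\xi_j$, $t_j\geq0$, $\sum_jt_j=1$. By \eqref{eq:point_of_compound} we have $\|g\omega\|_{[\bK]}\leq\|\omega\|_\cM\sum_jt_je^{-m(g\xi_j)}$. Applying Jensen's inequality twice, we get
  \[ \E\,\|g\omega\|_{[\bK]}^{-N}\geq\big(\|\omega\|_\cM\,\E e^{-m}\big)^{-N}\geq\|\omega\|_\cM^{-N}\big/\,\E e^{-Nm}. \]
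  This gives the second inequality.
\end{proof}

We need some standard facts on spherical harmonics (see \cite{groemer} and \cite[\S\,4.9]{szego}). Let $\pi_k$ be the orthogonal projection onto the harmonics of degree $k$. Let $G_k$ be the Gegenbauer polynomial of index $\alpha=(n-2)/2>0$, normalized by $G_k(1)=1$. Then for every continuous $f$
\begin{equation} \label{eq:funk_hecke}
  \E\,f(x_1)f(x_1\cos\theta+x_2\sin\theta)=\sum_kG_k(\cos\theta)\,\|\pi_kf\|^2.
\end{equation}
Moreover, $G_k(t)\to0$ as $k\to\infty$ whenever $|t|<1$, and
\begin{equation} \label{eq:gegenbauer}
  G_k(\cos\theta)=\sum_{j=0}^kw_{kj}\cos(k-2j)\theta,\qquad w_{kj}>0,\qquad\sum_{j=0}^kw_{kj}=1.
\end{equation}
(The numbers $w_{kj}$ are proportional to $\Gamma(\alpha+j)\Gamma(\alpha+k-j)/(j!\,(k-j)!)$.)

The next statement is a quantitative variant of Gleason's theorem on frame functions \cite{gleason}.

\begin{lemma} \label{l:frames}
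  Set $\Delta=\|\Phi-\overline\Phi\|$. Then
  \[ \sum_{i=1}^p\|f_i\|^2\leq C\Big(\Delta^2+\|\pi_2f_1\|^2+\sum_{i=1}^p(\E f_i)^2\Big). \]
\end{lemma}

\begin{proof}
  The group $\mathrm O(p)$ acts on frames, preserving their distribution and the subspace $L$. Hence
  \begin{equation} \label{eq:almost_invariant}
    \|\Phi-\Phi\circ T\|\leq2\Delta\qquad\text{for each }T\in\mathrm O(p).
  \end{equation}
  Let $T$ interchange $x_1$ and $x_i$, and put $u_i=f_1-f_i$. Then $\Phi-\Phi\circ T=u_i(x_1)-u_i(x_i)$. By \eqref{eq:funk_hecke} and \eqref{eq:almost_invariant},
  \[ 2\sum_k\big(1-G_k(0)\big)\|\pi_ku_i\|^2\leq4\Delta^2. \]
  For $k\geq1$ the numbers $1-G_k(0)$ are positive by \eqref{eq:gegenbauer}, and they tend to $1$. Therefore,
  \begin{equation} \label{eq:differences}
    \|u_i-\E u_i\|\leq C\Delta,\qquad i=2,\ldots,p.
  \end{equation}

  Write $f=f_1$ and $\Psi=f(x_1)+\ldots+f(x_p)$. By \eqref{eq:differences} the difference $\Psi-\Phi$ is a constant plus a function of norm at most $C\Delta$. So, $\|\Psi-\Psi\circ T\|\leq C\Delta$ for each $T\in\mathrm O(p)$. Averaging over the rotations in the plane of $x_1$ and $x_2$ gives
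  \begin{equation} \label{eq:circle}
    \big\|f(x_1)+f(x_2)-2\bar f\,\big\|\leq C\Delta,
  \end{equation}
  where $\bar f$ is the mean of $f$ over the great circle through $x_1$ and $x_2$. Only even $k$ occur in the expansion of $f$, and \eqref{eq:funk_hecke} yields
  \[ \E\,\bar f^{\,2}=\E\,f(x_1)\bar f=\E\,f(x_2)\bar f=\sum_kd_k\|\pi_kf\|^2,\qquad
     d_k=\frac1{2\pi}\int_0^{2\pi}G_k(\cos\theta)\,d\theta. \]
  Thus, the square of the left-hand side of \eqref{eq:circle} is $\sum_k\beta_k\|\pi_kf\|^2$, where by \eqref{eq:gegenbauer}
  \[ \beta_k=2+2G_k(0)-4d_k=4\sum_{\substack{j\equiv k/2\ (\mathrm{mod}\ 2)\\ j\neq k/2}}w_{kj}\geq0. \]
  For even $k\geq4$ the last sum contains the term $j=k/2-2$, so $\beta_k>0$. Also $\beta_k\to2$, because $G_k(0)\to0$ and, by dominated convergence, $d_k\to0$. Hence
  \[ \|f\|^2\leq(\E f)^2+\|\pi_2f\|^2+C\Delta^2. \]
  Together with \eqref{eq:differences} this proves the lemma.
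\end{proof}

\begin{lemma} \label{l:rigidity}
  There is an $\e=\e(n,p)>0$ with the following property. Suppose that $\vol K_i=\kappa_n$ and $\max|f_i|\leq\e$ for all $i$, that the matrix $\int_{K_1}xx^\intercal dx$ is scalar, and that $\E e^{-Nm}\geq1$. Then $K_1=\ldots=K_p=B$.
\end{lemma}

\begin{proof}
  Assume that $8Np\e\leq1$ and put $\rho^2=\sum_i\|f_i\|^2$, so that $\rho^2\leq p\e^2$. We shall use the inequality $|e^z-1-z|\leq z^2$, valid for $|z|\leq1$.

  In polar coordinates the condition on the volumes reads $\E e^{nf_i}=1$. The condition on $K_1$ says that $\E\big(e^{(n+2)f_1}Y\big)=0$ for every spherical harmonic $Y$ of degree $2$. Since $\E Y=0$, expanding the exponentials gives
  \begin{equation} \label{eq:low_harmonics}
    |\E f_i|\leq C\rho^2,\qquad\|\pi_2f_1\|\leq C\rho^2.
  \end{equation}

  Consider the function $D=m-\Phi$ of the frame. It satisfies $0\leq D\leq2p\e$. From $1\leq\E e^{-Nm}\leq1-N\,\E m+N^2\,\E m^2$ we get
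  \[ \E m\leq N\,\E m^2\leq2N\,\E\Phi^2+2N\,\E D^2\leq2Np\rho^2+4Np\e\,\E D. \]
  On the other hand, $\E m=\E D+\sum_i\E f_i\geq\E D-C\rho^2$. As $4Np\e\leq1/2$, it follows that $\E D\leq C\rho^2$.

  Among all functions of $L$ the function $\overline\Phi$ is the closest to $\Phi$ in the $L^2$-norm. Therefore,
  \[ \Delta^2\leq\E D^2\leq2p\e\,\E D\leq C\e\rho^2. \]
  Now Lemma \ref{l:frames} and \eqref{eq:low_harmonics} give $\rho^2\leq C(\e\rho^2+\rho^4)\leq C\e\rho^2$. If $\e$ is small enough, this forces $\rho=0$.
\end{proof}

\begin{corollary} \label{cor:local}
  There is an $\e_0=\e_0(n,p)>0$ such that every non-elliptic tuple satisfying \eqref{eq:near_ball} has
  \[ \vol[\bK]>Q(\bK)\vol\cM\qquad\text{and}\qquad Q(\bK)\vol[\bK]^\circ<\vol\cM^\circ. \]
\end{corollary}

\begin{proof}
  Apply the operator $\big(\int_{K_1}xx^\intercal dx\big)^{-1/2}$ to all the bodies, and dilate each of them to volume $\kappa_n$. The quantities \eqref{eq:invariants} are preserved, and the new tuple is non-elliptic with $Q=1$. As $\e_0\to0$, the operator tends to a scalar one, uniformly in $\bK$. So, for small $\e_0$ the new tuple has $\max|f_i|\leq\e$. Then $\E e^{-Nm}<1$ by Lemma \ref{l:rigidity}, and Lemma \ref{l:averaging} gives both inequalities.
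\end{proof}

The first of these inequalities is Theorem \ref{t:local}.


\section{Proof of Theorem \ref{t:polar}} \label{sec:polar_proof}

We may assume that $\vol K_i=\kappa_n$ for all $i$, so that $Q(\bK)=1$. Let $0<\e<1$. A body of volume $\kappa_n$ can be brought between $(1-\e)B$ and $(1+\e)B$ by finitely many Steiner symmetrizations in hyperplanes through the origin (see \cite[\S\,10.3]{schneider}). Further symmetrizations preserve these inclusions. So, treating $K_1,\ldots,K_p$ in turn, we find finitely many steps of the form $\bK\mapsto\bK^0$ which lead to a tuple $\bK'$ with
\begin{equation} \label{eq:symmetrized}
  (1-\e)B\subset K_i'\subset(1+\e)B,\qquad i=1,\ldots,p.
\end{equation}
Then $[\bK']\supset(1-\e)^p\cM$, and by Lemma \ref{l:symmetrization}
\[ \vol[\bK]^\circ\leq\vol[\bK']^\circ\leq(1-\e)^{-pN}\vol\cM^\circ. \]
Letting $\e\to0$ we obtain \eqref{eq:polar}.

We have seen that elliptic tuples give equality. To prove the converse, let $\cX$ be the set of all tuples of bodies of volume $\kappa_n$ for which equality holds, with the Hausdorff metric. Let $\cX_0\subset\cX$ consist of the elliptic ones, that is, of the tuples $(E,\ldots,E)$ with $E$ an ellipsoid. The set $\cX_0$ is closed in $\cX$. By Corollary \ref{cor:local} it contains a neighbourhood of $(B,\ldots,B)$ in $\cX$. The group $\mathrm{SL}_n(\R)$ acts on $\cX$ by homeomorphisms and is transitive on $\cX_0$, so $\cX_0$ is also open in $\cX$.

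Let $\bK\in\cX$. By Lemma \ref{l:symmetrization} and \eqref{eq:polar}, for any direction $v$ the whole path $\bK^t$, $0\leq t\leq1$, lies in $\cX$. The path is connected, so it is either contained in $\cX_0$ or disjoint from it. Thus, $\bK^0\in\cX$, and $\bK\in\cX_0$ if and only if $\bK^0\in\cX_0$. After finitely many such steps we reach a tuple $\bK'\in\cX$ satisfying \eqref{eq:symmetrized} with $\e\leq\e_0$. By Corollary \ref{cor:local} it is elliptic. Hence so is $\bK$, and Theorem \ref{t:polar} is proved.


\section{Proof of Theorem \ref{t:minima}} \label{sec:minima_proof}

Put $\lambda_{ij}=\mu_j(K_i,\La)$. For each $i$ choose linearly independent points $v_{i1},\ldots,v_{in}$ of $\La$ with $v_{ij}\in\lambda_{ij}K_i$, and set
\[ F_{ij}=\spanned(v_{i1},\ldots,v_{ij}). \]
For $p\geq3$ these $p$ flags need not have a common adapted basis. We use instead a basis in general position with respect to all of them, as one does when forming generic initial ideals (see \cite[\S\,15.9]{eisenbud}). Namely, choose a basis $b_1,\ldots,b_n$ of $\R^n$ such that
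\[ \R^n=F_{ij}\oplus\spanned(b_{j+1},\ldots,b_n)\qquad\text{for all }i,j. \]
This is possible, since each condition excludes only the zero set of a nonzero polynomial. Projecting $b_j$ to the first summand, we get a vector
\[ u_{ij}\in F_{ij},\qquad u_{ij}-b_j\in\spanned(b_{j+1},\ldots,b_n). \]

For each $p$-element set $J$ take a bijection $\sigma$ at which the minimum in \eqref{eq:nu_J} is attained, and put
\[ w_J=u_{1\sigma(1)}\wedge\ldots\wedge u_{p\sigma(p)}. \]
Let $b_I$ denote the product of the vectors $b_j$, $j\in I$. Then $w_J$ equals $\pm b_J$ plus a linear combination of those $b_I$ for which the sum of the elements of $I$ exceeds that of $J$. Hence the $N$ vectors $w_J$ are linearly independent.

At the same time, $w_J$ is a linear combination of the products $v_{1j_1}\wedge\ldots\wedge v_{pj_p}$ with $j_i\leq\sigma(i)$. Each of them lies in $\La^{(p)}$. Since $v_{ij_i}\in\lambda_{i\sigma(i)}K_i$, it also lies in $\nu(J)[\bK]$. Therefore, the linear span of $\La^{(p)}\cap\nu_k[\bK]$ contains all the $w_J$ with $\nu(J)\leq\nu_k$. There are at least $k$ of them, which proves \eqref{eq:minima}.

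To see that \eqref{eq:minima} is sharp, we may take $\La=\Z^n$. Given arbitrary numbers $0<\lambda_{i1}\leq\ldots\leq\lambda_{in}$, consider the cross-polytopes
\begin{equation} \label{eq:cross_polytopes}
  K_i=\conv\big\{\pm e_j/\lambda_{ij}\ \big|\ j=1,\ldots,n\big\}.
\end{equation}
Among any $j$ linearly independent integer points there is one having a nonzero coordinate with index at least $j$. So, $\mu_j(K_i,\Z^n)=\lambda_{ij}$. By multilinearity
\begin{equation} \label{eq:cross_compound}
  [\bK]=\conv\big\{\pm e_J/\nu(J)\ \big|\ |J|=p\big\},
\end{equation}
and for the same reason $\mu_k([\bK],\Z^N)=\nu_k$ for all $k$. Theorem \ref{t:minima} is proved.


\section{Proof of Theorem \ref{t:spread}} \label{sec:spread_proof}

We keep the notation $\lambda_{ij}=\mu_j(K_i,\La)$ and begin with an estimate for the product of the numbers \eqref{eq:nu_J}.

\begin{lemma} \label{l:product}
  Set $r_j=\lambda_{2j}/\lambda_{1j}$ and $\tau=\max_jr_j/\min_jr_j$. Then
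  \[ \prod_{k=1}^N\nu_k\leq\bigg(\tau^{-1}\prod_{i=1}^p\prod_{j=1}^n\lambda_{ij}\bigg)^{P/p}. \]
\end{lemma}

\begin{proof}
  Put $q_j=\ln r_j$. Fix $J$ and choose distinct $j',j''\in J$ at which $q_j$ takes, respectively, its largest and smallest value on $J$. Consider the matrix $(X_{ij})$, $1\leq i\leq p$, $j\in J$, with
  \[ X_{1j'}=X_{2j''}=2/p,\qquad X_{2j'}=X_{1j''}=0, \]
  and all the other entries equal to $1/p$. It is doubly stochastic, so by Birkhoff's theorem it is a convex combination of permutation matrices. Hence
  \begin{equation} \label{eq:birkhoff}
    p\ln\nu(J)\leq p\sum_{i,j}X_{ij}\ln\lambda_{ij}
    =\sum_{i=1}^p\sum_{j\in J}\ln\lambda_{ij}-\Big(\max_{j\in J}q_j-\min_{j\in J}q_j\Big).
  \end{equation}

  Next, let $A$ be a nonempty proper subset of $\{1,\ldots,n\}$. We claim that at least $P$ sets $J$ meet both $A$ and its complement. Fix $a\in A$ and $b\notin A$. To each $(p-1)$-element set $I$ not containing $a$ assign the set $I\cup\{b\}$ if $I\subset A$, and the set $I\cup\{a\}$ otherwise. This map is injective, and since $p\geq2$, each of its $P$ values meets both $A$ and the complement. This proves the claim.

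  Apply the claim to $A=\{j\mid q_j>s\}$ and integrate over $s$ from $\min_jq_j$ to $\max_jq_j$. We get
  \[ \sum_J\Big(\max_{j\in J}q_j-\min_{j\in J}q_j\Big)\geq P\ln\tau. \]
  It remains to sum \eqref{eq:birkhoff} over $J$, noting that each $j$ belongs to exactly $P$ sets.
\end{proof}

Let us prove \eqref{eq:spread}. The compound does not depend on the order of the bodies, so we may assume that $\delta(\bK)=\delta(K_1,K_2)$. By John's theorem there are ellipsoids $E_i\subset K_i\subset\sqrt n\,E_i$, $i=1,2$. Applying an operator to all the bodies, we may also assume that
\[ E_1=B,\qquad E_2=\Big\{\,z\in\R^n\ \Big|\ \sum_{j=1}^na_j^2z_j^2\leq1\Big\},\qquad0<a_1\leq\ldots\leq a_n. \]
Then $(\sqrt n\,a_n)^{-1}K_1\subset K_2\subset\sqrt n\,a_1^{-1}K_1$, whence $\delta(\bK)\leq na_n/a_1$.

Take $\La=\Z^n$. As $\mu_j(E_1,\Z^n)=1$ and $\mu_j(E_2,\Z^n)=a_j$, we have
\[ n^{-1/2}\leq\lambda_{1j}\leq1,\qquad n^{-1/2}a_j\leq\lambda_{2j}\leq a_j. \]
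Therefore,
\begin{equation} \label{eq:tau}
  \tau\geq\frac{r_n}{r_1}\geq\frac{a_n}{na_1}\geq\frac{\delta(\bK)}{n^2}\,.
\end{equation}

Minkowski's second theorem (see \cite{gruber_lekkerkerker}) states that every body $K\subset\R^d$ satisfies
\begin{equation} \label{eq:minkowski}
  \frac{2^d}{d!\vol K}\leq\prod_{j=1}^d\mu_j(K,\Z^d)\leq\frac{2^d}{\vol K}\,.
\end{equation}
We use the lower bound for $[\bK]$, then Theorem \ref{t:minima} and Lemma \ref{l:product}, and finally the upper bound for each $K_i$:
\[ \frac{2^N}{N!\vol[\bK]}\leq\prod_{k=1}^N\mu_k([\bK],\Z^N)\leq\prod_{k=1}^N\nu_k
   \leq2^{nP}\bigg(\tau\prod_{i=1}^p\vol K_i\bigg)^{-P/p}. \]
In view of \eqref{eq:tau}, this is \eqref{eq:spread}.

Finally, we show that the exponent of $\delta(\bK)$ is the best possible. Let $t\geq1$. In \eqref{eq:cross_polytopes} take $\lambda_{pn}=t$ and all the other $\lambda_{ij}$ equal to $1$. Then $\delta(\bK)=t$. Since $p\geq2$, for each $J$ there is a bijection $\sigma$ with $\sigma(p)\neq n$, so $\nu(J)=1$. By \eqref{eq:cross_compound},
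\[ \vol[\bK]=\frac{2^N}{N!}\,,\qquad\text{while}\qquad
   \bigg(\delta(\bK)\prod_{i=1}^p\vol K_i\bigg)^{P/p}=\Big(\frac{2^n}{n!}\Big)^P. \]
Neither quantity depends on $t$. Letting $t\to\infty$ we see that no larger exponent is admissible. Theorem \ref{t:spread} is proved.

\begin{remark}
  The lower bound of Theorem \ref{t:mahler_minima} does not extend to different bodies. Take $K_1=\ldots=K_{p-1}=B$, $K_p=AB$ with $A\in\mathrm{SL}_n(\Z)$, and $\La=\Z^n$. Then all the $\nu_k$ equal $1$. As the norm of $A$ grows, $\delta(\bK)\to\infty$, so $\mu_1([\bK],\Z^N)\to0$ by \eqref{eq:spread} and \eqref{eq:minkowski}.
\end{remark}


\end{document}
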